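\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\Bes}[1]{\dot B^{-1}_{\infty,#1}}
\DeclareMathOperator{\Div}{div}

\begin{document}

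\title{On universal symmetry breaking for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Zhang and Zhang asked whether a solution of the 3D Navier-Stokes equations with one initially small component must be regular. We prove three results on data whose third component is zero. First, on $\T^3$ and on $\R^3$, every smooth solution is a limit, at positive times, of solutions with such data. The data lie in a fixed ball of $BMO^{-1}$, we determine how small their dyadic blocks can be, and on $\T^3$ their pressure is zero. Second, we find all the norms $\dot B^{-1}_{\infty,q}$ in which these data produce isotropic norm inflation. Third, if any solution blows up at Leray's rate in some $L^p$, $3<p<\infty$, then so does a solution with such data. The answer to the question is therefore negative as soon as there is a non-zero backward discretely self-similar solution whose profile is bounded and vanishes at infinity. Blow-up through a discretely self-similar profile has been announced by Alp\"oge and Buckmaster.
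\end{abstract}

\maketitle

\section{Introduction}

We consider the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\qquad \Div u=0,\qquad u|_{t=0}=\uin,
\end{equation}
on $\Omega=\T^3=(\R/2\pi\Z)^3$ or $\Omega=\R^3$. A solution whose third component vanishes at all times is smooth. Since the work of Neustupa and Penel \cite{NP}, many weaker conditions on $u^3$ alone have been shown to prevent singularities. They are imposed on a whole time interval, because the pressure does not respect the constraint $u^3=0$. Chemin, Zhang and Zhang \cite[page 873]{CZZ} asked whether a condition at the initial time is enough.
\begin{quote}
\textbf{(Q)} Is there a universal $c>0$ such that the Fujita-Kato solution is global whenever $\|\uin\cdot\mathbf e\|_{\dot H^{1/2}}\le c$ for some unit vector $\mathbf e$?
\end{quote}

Barker, Prange and Tan \cite{BPT} showed that the smallness of one component is not propagated. On $\T^3$, a perturbation that is small in $\Bes\infty$, among data with zero third component, can make every component of the solution large in that norm. Their solutions are controlled for a short time, their data are large in $BMO^{-1}$, and their initial pressure depends on $x_3$. In a separate example with $\partial_3P_{\rm in}=0$, they obtain a third component that is non-zero but small. Barker and Hu \cite{BH} have since proved norm inflation for the swirl of axisymmetric flows.

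We show that the condition $\uin^3=0$ places essentially no restriction on the flow at positive times.

\subsection{Main results of the paper}

A \emph{datum} is a real divergence-free field in $\bigcap_kH^k(\Omega)$, mean-free if $\Omega=\T^3$. We write $T^*(a)$ for the lifespan of the smooth solution with datum $a$. A datum $a$ is \emph{admissible} if $a^3=0$ and, in addition,
\begin{itemize}
\item for $\Omega=\R^3$, it has compact support;
\item for $\Omega=\T^3$, it is a finite stack of shear flows:
\begin{equation}\label{stack}
a=\sum_mf_m\theta_m,\qquad \theta_m\cdot\nabla f_m=0,\qquad \operatorname{supp}f_m\subset\T^2\times I_m,
\end{equation}
with constant horizontal vectors $\theta_m$ and disjoint closed sets $I_m\subset\T$.
\end{itemize}
In the second case $a\cdot\nabla a=0$, so the initial pressure vanishes.

Let $\Delta_j$ be the homogeneous Littlewood-Paley projections. We set
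\[
[a]_j:=2^{-j}\|\Delta_ja\|_{L^\infty},\qquad \|a\|_{\Bes q}:=\big\|([a]_j)_{j\in\Z}\big\|_{\ell^q}.
\]
An \emph{envelope} is a positive sequence $(\varepsilon_j)_{j\in\Z}$ with $\varepsilon_{j\pm1}\le\sqrt2\,\varepsilon_j$. It is \emph{divergent} if $\sum_{j\ge0}\varepsilon_j^2=\infty$. For instance $\varepsilon_j=\eta(1+|j|)^{-1/2}$ is divergent, and its $\ell^q$ norm is $O(\eta)$ for each $q>2$.

\begin{maintheorem}[universal symmetry breaking]\label{ThA}
There is an absolute constant $C_*$ such that the following holds for $\Omega\in\{\T^3,\R^3\}$ and every envelope $(\varepsilon_j)$.

\textup{(i)} Suppose that the envelope is divergent. Let $v$ be the solution with an arbitrary datum $\vin$, and let $0<\tau<T<T^*(\vin)$, $k\in\mathbb N$ and $\delta>0$. There is an admissible datum $\uin$ with
\begin{equation}\label{size}
[\uin]_j\le\varepsilon_j\quad\text{for all }j\in\Z,\qquad \|\uin\|_{\Bes2}\le C_*,
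\end{equation}
such that $T^*(\uin)>T$ and
\[
\sup_{\tau\le t\le T}\|u(t)-v(t)\|_{H^k}<\delta.
\]
If $v$ is global, then $u$ can be taken global. The same holds with \eqref{size} replaced by $\|\uin\|_{\Bes1}\le C_*$.

\textup{(ii)} Suppose that the envelope is not divergent. There are $T_0>0$ and a function $\omega$ with $\omega(0+)=0$ such that every datum with $\uin^3=0$ and $[\uin]_j\le\varepsilon_j$ for all $j$ satisfies $T^*(\uin)>T_0$ and $\|u^3(t)\|_{\Bes\infty}\le\omega(t)$ for $t\le T_0$.
\end{maintheorem}

By (ii), the conclusion of (i) fails for non-divergent envelopes whenever $\vin^3\neq0$. Our second result gives the whole range of isotropic norm inflation. Its case $q=r=\infty$ contains both inflation theorems of \cite{BPT}, with reference datum zero.

\begin{maintheorem}[isotropic norm inflation with zero initial pressure]\label{ThB}
Let $\Omega=\T^3$ and $1\le q,r\le\infty$, with $q>2$ or $r<\infty$. For every $0<\delta<1$ there are an admissible datum with a global smooth solution $u$, and a time $0<T<\delta$, such that
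\begin{equation}\label{inflation}
\|\uin\|_{\Bes q}<\delta,\qquad \inf_{|\mathbf e|=1}\|u(T)\cdot\mathbf e\|_{\Bes r}>\frac1\delta.
\end{equation}
If $q>2$, one datum achieves this for all $T\in[\delta/2,1/\delta]$. If $q\le2$, $r=\infty$ and $\delta$ is small, no datum satisfies \eqref{inflation}.
\end{maintheorem}

We now turn to \textbf{(Q)}. For $3<p<\infty$ put $\gamma:=\frac12-\frac3{2p}$. We say that a solution \emph{blows up at Leray's rate in $L^p$} if $T^*<\infty$ and $\sup_{t<T^*}(T^*-t)^\gamma\|u(t)\|_{L^p}<\infty$. This is a Type I condition.

\begin{maintheorem}[singular symmetry breaking]\label{ThC}
Let $3<p<\infty$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Some datum, on $\T^3$ or on $\R^3$, gives a solution that blows up at Leray's rate in $L^p$.
\item[(b)] There is a non-zero mild solution $v$ on $(-\infty,0)\times\R^3$ such that, for some $M\ge1$,
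\begin{equation}\label{typeI}
\|v(t)\|_{L^p}\le M(-t)^{-\gamma},\qquad\|v(t)\|_{L^\infty}\le M(-t)^{-1/2}\qquad(t<0).
\end{equation}
\item[(c)] On $\T^3$ and on $\R^3$, for every divergent envelope and every $\delta>0$, some admissible datum satisfying \eqref{size} gives a solution that blows up at Leray's rate in $L^p$, at a time $T^*<\delta$.
\end{itemize}
\end{maintheorem}

No stability, spectral or self-similarity assumption is made on the singularity in (a) or (b).

\begin{maincorollary}[self-similar profiles and the question \textbf{(Q)}]\label{CorD}
Suppose that the Navier-Stokes equations have a non-zero smooth solution on $(-\infty,0)\times\R^3$ of the form
\begin{equation}\label{profile}
v(t,x)=\frac1{\sqrt{-t}}\,V\Big(-\log(-t),\frac x{\sqrt{-t}}\Big),
\end{equation}
with $V$ bounded and $\sup_s|V(s,y)|\to0$ as $|y|\to\infty$. Then \textup{(c)} holds for all large $p$. In particular the answer to \textup{\textbf{(Q)}} is negative, even for $\uin\in C_c^\infty(\R^3)$ with $\uin^3=0$ and arbitrarily small norm in $\Bes q$, $q>2$.
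\end{maincorollary}

\begin{remark}[status of \textbf{(Q)}]
Theorems \ref{ThA}--\ref{ThC} are unconditional, but we do not prove that (a) or (b) is true. Alp\"oge and Buckmaster \cite{AB} have announced unforced Type I blow-up from smooth data through a backward discretely self-similar profile, that is, a profile $V$ periodic in $s$. We rely on the account of this announcement in \cite[Section 1.3]{LR} and have not examined the construction. If it is correct and the profile vanishes at infinity, however slowly, then Corollary \ref{CorD} settles \textbf{(Q)}. Our method says nothing about singularities faster than Leray's rate.
\end{remark}

\begin{remark}[comparison with earlier work]
Without the constraint $\uin^3=0$, norm inflation in $\Bes q$ is due to Bourgain and Pavlovi\'c \cite{BP} for $q=\infty$, to Yoneda \cite{Yo} for $q>2$ and in logarithmic spaces near $q=2$, and to Wang \cite{Wa} for $q\le2$.

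The result closest to Theorem \ref{ThA} is that of Palasek \cite{Pa}. He approximates a single shear mode of any amplitude on $\T^3$, from unconstrained data in a fixed ball of $\Bes1$, and expects that any global solution can be prescribed. Theorem \ref{ThA} proves the approximation for every smooth solution. Since $\Bes2\subset BMO^{-1}$, the theorem of Koch and Tataru \cite{KT} shows that $C_*$ cannot be arbitrarily small. By interpolation, it also shows that the bound in $\Bes1$ cannot be combined with smallness in $\Bes\infty$.

Albritton and Barker \cite{AlB} relate ancient solutions to Type I singularities of local suitable weak solutions. In Theorem \ref{ThC} the singular solution solves a Cauchy problem with smooth data.
\end{remark}

\subsection*{Further results}
In Section \ref{S4} we show that, for admissible data on $\T^3$, both $u^3$ and $\nabla P$ vanish to infinite order at $t=0$. We also deduce from the forced blow-up of \cite{OAI,LR}, independently of \cite{AB}, that the answer to \textbf{(Q)} is negative if an arbitrarily small smooth force is allowed.

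\subsection{Heuristics for universal symmetry breaking}

Let $\theta\perp\xi$ be unit vectors. The wave $NA(x)\cos(N\xi\cdot x)\,\theta$ is dissipated in a time of order $N^{-2}$, and leaves behind the field $-\frac14\PP\Div(A^2\theta\otimes\theta)$. Thus a field of critical size $m$ is produced by waves of critical size $C\sqrt m$. Repeating this brings any size down to an absolute constant. This is the inverse cascade of Palasek \cite{Pa}; see also \cite{CP,CDP}. Its rank-one decompositions come from convex integration \cite{DLS}. One wave can also be spread over many frequencies, with coefficients normalized in $\ell^2$, as in \cite{BP,Yo,CLY}. This explains the condition $\sum\varepsilon_j^2=\infty$.

Horizontal waves produce only horizontal stresses. These generate no mode with frequency $\zeta_{\rm h}=0$, and no vertical velocity with $\zeta_3=0$. We therefore first replace the target by oblique waves, whose frequencies avoid both sets, and then produce those by horizontal waves. Finally we remove the pressure by confining different horizontal directions to disjoint thin layers. We take these limits one at a time, in the spirit of the saturation method of control theory \cite{AS}.

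\subsection{Heuristics for singular symmetry breaking}

Approximating a singular solution does not produce a singularity, since blow-up may be unstable. At Leray's rate, however, the rescaled linearized flow is a compact perturbation of a strict contraction. A solution that is typical for a scaling-invariant measure then has only finitely many unstable directions. We approximate a whole disc of data spanning these directions, and Brouwer's theorem finds a point of the disc that blows up. Such finite-codimensional arguments are familiar for self-similar profiles, see for instance \cite{CRS}. The use of Lyapunov exponents follows Ruelle \cite{Ru82}. The localization is an inner-outer gluing, as in \cite{ABC}.

\subsection{Outline of the paper}
Section \ref{S2} proves Theorems \ref{ThA} and \ref{ThB}. Section \ref{S3} proves Theorem \ref{ThC} and Corollary \ref{CorD}. Section \ref{S4} contains the further results.

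\subsection{Notations and preliminary results}

We write $\partial_\theta=\theta\cdot\nabla$ and $f\odot g=\frac12(f\otimes g+g\otimes f)$. The index $\rm h$ refers to the first two coordinates, and $B_r$ is the ball of radius $r$ about the origin. We fix $\chi_1\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. The symbol of $\Delta_j$ is $\varphi(2^{-j}|\zeta|)$, with $\varphi\ge0$ supported in $[\frac12,2]$. With $\PP$ the Leray projection,
\[
\cB(f,g)(t):=-\int_0^te^{(t-s)\Delta}\PP\Div(f\otimes g)(s)\,ds.
\]
Functions on a torus are identified with periodic functions. On both domains $e^{t\Delta}\PP\Div$ is the convolution on $\R^3$ with a kernel $K_t$ such that
\begin{equation}\label{oseen}
|K_t(x)|\le C(\sqrt t+|x|)^{-4},\qquad\int_{|x|\ge r}|K_t|\,dx\le C(\sqrt t+r)^{-1}.
\end{equation}
A solution is \emph{mild} if it satisfies Duhamel's formula between any two times. Expanding the square gives
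\begin{equation}\label{schur}
\Big\|\sum_jd_j2^je^{-c4^jt}\Big\|_{L^2(0,\infty)}^2\le C\sum_{i,j}|d_i||d_j|2^{-|i-j|}\le C\sum_jd_j^2 .
\end{equation}

We use the following standard facts, see \cite{LemR}. For $3<p<\infty$, mild solutions are unique in $C_tL^p$. They exist and satisfy $\|u(t)\|_{L^\infty}\le Ct^{-3/(2p)}\|u(0)\|_{L^p}$ for $t\le\min(1,c\|u(0)\|_{L^p}^{-1/\gamma})$. If $T^*<\infty$, then $\|u(t)\|_{L^\infty}\ge c(T^*-t)^{-1/2}$. By \cite{KNSS}, a uniformly bounded sequence of mild solutions on an open time interval has bounded derivatives away from the initial time, and a subsequence converges locally uniformly to a mild solution.

\begin{lemma}\label{LKT}
There is $c>0$ such that, if $\kappa:=\|e^{s\Delta}\uin\|_{L^2(0,t;L^\infty)}\le c$ for a datum $\uin$, then $T^*(\uin)>t$ and $\|u(t)-e^{t\Delta}\uin\|_{\Bes\infty}\le C\kappa^2$.
\end{lemma}

\begin{proof}
Koch and Tataru \cite{KT} proved that $\cB$ is bounded for the norm
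\[
\|f\|_Y=\sup_{s>0}\sqrt s\,\|f(s)\|_{L^\infty}+\sup_{x,r}\Big(r^{-3}\int_0^{r^2}\!\!\int_{x+B_r}|f|^2\Big)^{1/2}.
\]
As $\|e^{s\Delta}\uin\|_{L^\infty}$ is non-increasing, $\|1_{(0,t)}e^{s\Delta}\uin\|_Y\le C\kappa$. A continuity argument gives $T^*>t$ and $\|\bar u\|_Y\le C\kappa$ for $\bar u=1_{(0,t)}u$. Now $e^{s\Delta}\cB(u,u)(t)=\cB(\bar u,\bar u)(t+s)$ is bounded by $C\kappa^2s^{-1/2}$. We conclude by the heat characterization of $\Bes\infty$.
\end{proof}

We also need a form of the multiplicative ergodic theorem.

\begin{theorem}[Gonz\'alez-Tokman and Quas]\label{MET}
Let $\sigma$ be a homeomorphism of a compact metric space, with an ergodic invariant probability measure $\mu$. Let $v\mapsto\cL(v)$ be a bounded, strongly continuous family of operators on a separable Banach space $X$. Suppose that each $\cL(v)-\cL_0$ is compact, for a fixed $\cL_0$ with $\|\cL_0\|<1$. Put $\cL^n(v)=\cL(\sigma^{n-1}v)\cdots\cL(v)$. Then there are $\lambda_0>0$ and, for $\mu$-almost every $v$, a measurable splitting $X=E(v)\oplus E^{\rm s}(v)$ into closed subspaces such that:
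\begin{itemize}
\item $\dim E(v)$ is finite and constant, $\cL(v)E(v)=E(\sigma v)$ and $\cL(v)E^{\rm s}(v)\subset E^{\rm s}(\sigma v)$;
\item $\lim\frac1n\log\|\cL^n(v)y\|\ge0$ for $y\in E(v)\setminus\{0\}$;
\item $\limsup\frac1n\log\|\cL^n(v)y\|\le-\lambda_0$ for $y\in E^{\rm s}(v)$;
\item the projection $\Pi(v)$ onto $E(v)$ satisfies $\frac1n\log^+\|\Pi(\sigma^nv)\|\to0$.
\end{itemize}
\end{theorem}

This is a special case of \cite[Theorems 2.8 and 2.10, Lemma 2.12]{GTQ}. Indeed the index of compactness is at most $\log\|\cL_0\|<0$. If the top Lyapunov exponent is negative, we take $E=\{0\}$. Otherwise the cocycle is quasi-compact, and $E$ is the sum of the finitely many Oseledets spaces with non-negative exponent.

\section{Universal symmetry breaking}\label{S2}

Theorem \ref{ThC} will require Theorem \ref{ThA}(i) for continuous families of data. In this section, therefore, all fields depend continuously on a parameter $z$ in a fixed compact metric space $Z$, and \emph{every spatial norm includes a supremum over $z$}. For Theorems \ref{ThA} and \ref{ThB}, $Z$ is a point.

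Let $W$ be the Banach algebra with norm $\|\hat f\|_{L^1}+\|\hat f\|_{L^2}$, using counting measure when $\Omega=\T^3$. Then $H^2\subset W\subset L^2\cap L^\infty$, bounded Fourier multipliers act on $W$, and
\begin{equation}\label{bilW}
\|\cB(f,g)(t)\|_W\le C\int_0^t(t-s)^{-1/2}\|f(s)\|_W\|g(s)\|_W\,ds.
\end{equation}
Let $W_0$ consist of the real divergence-free fields in $W$, mean-free on $\T^3$. For $a\in W_0$, Picard iteration gives a maximal solution $S(t)a$ in $C([0,T^*(a));W)$. It satisfies $\|S(t)a\|_W\ge c(T^*(a)-t)^{-1/2}$, and the flow is Lipschitz near each compact piece of trajectory.

We write $a_n\rightsquigarrow b$ if, whenever $0<\tau<T<T^*(b)$, we have $T^*(a_n)>T$ for large $n$ and $S(\cdot)a_n\to S(\cdot)b$ in $C([\tau,T];W)$. By parabolic smoothing and interpolation, the convergence then holds in $C([\tau,T];H^k)$ for every $k$. For $\mathcal A\subset W_0$, let $\overline{\mathcal A}$ be the set of all such limits of sequences in $\mathcal A$. It contains the norm closure of $\mathcal A$, and the triangle inequality gives
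\begin{equation}\label{idem}
\overline{\overline{\mathcal A}}=\overline{\mathcal A}.
\end{equation}

\begin{proposition}\label{dense}
Let $\mathcal A$ be the set of admissible elements of $W_0$ satisfying \eqref{size} for a given divergent envelope, or else satisfying $\|a\|_{\Bes1}\le C_*$. If $C_*$ is a large absolute constant, then $\overline{\mathcal A}=W_0$.
\end{proposition}

\subsection{Proof of Proposition \ref{dense}}

Let $\cD$ be the class of real Schwartz functions on $\Omega$, continuous in $z$ for the Schwartz topology, whose Fourier support lies in a compact set independent of $z$. Let $\cD_0$ consist of the divergence-free fields in $\cD$ for which this compact set avoids the origin. A partition of unity on $Z$ shows that $\cD_0$ is dense in $W_0$. The proof has six steps.

\subsection*{Step 1: choice of the waves}
We use nine orthonormal pairs $(\theta,\xi)$.
\begin{itemize}
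\item Six \emph{oblique} pairs: $\theta=(\mathbf e_i\pm\mathbf e_k)/\sqrt2$ with $i<k$, and $\xi$ is one of the vectors $(\pm1,\pm1,\pm1)/\sqrt3$ orthogonal to $\theta$. The six matrices $\theta\otimes\theta$ form a basis of the symmetric matrices.
\item Three \emph{horizontal} pairs: $\theta\in\{\mathbf e_1,\mathbf e_2,(\mathbf e_1+\mathbf e_2)/\sqrt2\}$ and $\xi=\mathbf e_3\times\theta$. The three matrices $\theta\otimes\theta$ form a basis of the symmetric matrices with zero third row.
\end{itemize}
For a given pair, let $N_j\in\{2^j,\sqrt2\,2^j,\sqrt3\,2^j\}$ be such that $N_j\xi\in\Z^3$.

A \emph{scheme} assigns to each $n\ge1$ a finitely supported sequence $(c_j^n)_{j\ge n}$ of non-negative numbers with $\sum_j(c_j^n)^2=1$. The \emph{simple scheme} is $c_n^n=1$. Given a pair, a scheme and an amplitude $A\in\cD$ with Fourier support in $B_\rho$, we define, for $2^n\ge100\rho$, the \emph{wave}
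\begin{equation}\label{wave}
a^{(n)}:=\sum_{j\ge n}c_j^na_j,\qquad a_j:=(\theta\,\partial_\xi-\xi\,\partial_\theta)\big(A\sin(N_j\xi\cdot x)\big).
\end{equation}
It belongs to $\cD_0$, and the Fourier support of $a_j$ is within distance $\rho$ of $\pm N_j\xi$. A horizontal wave has the form $(\partial_2\psi,-\partial_1\psi,0)$ with $\psi\in\cD$. An oblique wave has Fourier support in the cone
\[
\Gamma:=\{\zeta:\ |\zeta_3|\ge|\zeta|/2,\ |\zeta_{\rm h}|\ge|\zeta|/2\}.
\]
We say that the wave has \emph{size at most $m$} if $\|a_j\|_{L^\infty}\le mN_j$ for all $j\ge n$. If $\|A\|_{L^\infty}<m$, this holds for all large $n$. It implies, with an absolute constant,
\begin{equation}\label{blocks}
[a^{(n)}]_i\le Cm\sum_{|j-i|\le2}c_j^n .
\end{equation}

\subsection*{Step 2: the second iterate}

\begin{lemma}\label{second}
Let $h^{(n)}=e^{t\Delta}a^{(n)}$ and $d=-\frac14\PP\Div(A^2\theta\otimes\theta)$. For every finite $T$, as $n\to\infty$,
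\begin{equation}\label{hyp}
\begin{gathered}
\|h^{(n)}\|_{L^2(0,T;W)}=O(1),\qquad \|h^{(n)}\|_{L^{4/3}(0,T;W)}\to0,\\
\|\cB(h^{(n)},h^{(n)})-e^{t\Delta}d\|_{L^4(0,T;W)}\to0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $A$ and $T$. Put $\psi_j=e^{t\Delta}(A\sin(N_j\xi\cdot x))$ and $h_j=e^{t\Delta}a_j$. On their Fourier support, $N_j/2\le|\zeta|\le2N_j$ and $|\zeta\cdot\theta|\le\rho$. Hence
\[
\|\psi_j(t)\|_W\le Ce^{-N_j^2t/4},\qquad\|h_j(t)\|_W\le CN_je^{-N_j^2t/4}.
\]
The first claim follows from \eqref{schur}. The second follows from $\|h_j\|_{L^{4/3}(0,T;W)}\le CN_j^{-1/2}$.

Let $N=\max(N_i,N_j)$. Since $\partial_\theta$ costs only a factor $\rho$,
\[
\|h_i\cdot\nabla h_j\|_W=\|\partial_\xi\psi_i\,\partial_\theta h_j-\partial_\theta\psi_i\,\partial_\xi h_j\|_W\le CN^2e^{-N^2t/4}.
\]
The frequencies of this product satisfy $|\zeta|\ge N/4$, except when $i=j$, where there is also a low part with $|\zeta|\le2\rho$. The high part contributes at most $CN^2te^{-N^2t/16}$ to $\|\cB(h_i,h_j)(t)\|_W$. This is $O(N^{-1/2})$ in $L^4(0,T)$.

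For the low part, note that $|e^{-t|\zeta|^2}-e^{-tN_j^2}|\le CN_j^{-1}e^{-N_j^2t/8}$ on the Fourier support of $h_j$. Thus, in $W$,
\[
h_j=N_je^{-N_j^2t}A\cos(N_j\xi\cdot x)\,\theta+O(e^{-N_j^2t/8}).
\]
The low part of $-\PP\Div(h_j\otimes h_j)$ is therefore $2N_j^2e^{-2N_j^2t}d+O(N_je^{-N_j^2t/8})$. Since $\|e^{(t-s)\Delta}d-e^{t\Delta}d\|_W\le Cs$, its Duhamel integral is $(1-e^{-2N_j^2t})e^{t\Delta}d+O(N_j^{-1})$. Altogether,
\[
\|\cB(h_i,h_j)-\delta_{ij}e^{t\Delta}d\|_{L^4(0,T;W)}\le C2^{-\max(i,j)/2}.
\]
Multiply by $c_i^nc_j^n\le1$ and sum over $i,j\ge n$.
\end{proof}

\subsection*{Step 3: control of the remainder}

\begin{lemma}\label{stab}
Let $a^{(n)},b,d$ be any elements of $W_0$ such that $h^{(n)}=e^{t\Delta}a^{(n)}$ satisfies \eqref{hyp} for every finite $T$. Then $b+a^{(n)}\rightsquigarrow b+d$.
\end{lemma}

\begin{proof}
Fix $0<\tau<T<T^*(b+d)$. Write $h=h^{(n)}$, $v=S(t)(b+d)$, $U=v+h$ and $S(t)(b+a^{(n)})=U+w$. Then
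\begin{gather*}
w=g+\cB(U,w)+\cB(w,U)+\cB(w,w),\\
g:=\cB(h,h)-e^{t\Delta}d+\cB(h,v)+\cB(v,h).
\end{gather*}
By the Hardy-Littlewood-Sobolev inequality, the time convolution in \eqref{bilW} maps $L^{4/3}$ to $L^4$. So \eqref{hyp} gives $\eta_n:=\|g\|_{L^4(0,T;W)}\to0$. As long as $w$ exists and $t\le T$, the function $y(t):=\|w\|_{L^4(0,t;W)}$ satisfies
\[
y(t)\le\eta_n+C\big\|\,\|U\|_W\|w\|_W\big\|_{L^{4/3}(0,t)}+CT^{1/4}y(t)^2 .
\]
Split $[0,T]$ into intervals $[s_{i-1},s_i]$ with $C\|U\|_{L^2(s_{i-1},s_i;W)}\le\frac14$. Their number can be bounded independently of $n$. While $CT^{1/4}y\le\frac14$, H\"older's inequality gives $y(t)\le2\eta_n+C'y(s_{i-1})$ on the $i$-th interval, with $C'$ independent of $n$. By induction and continuity, $y\le C''\eta_n$ for large $n$.

A solution cannot blow up while it stays in $L^4_tW$, so $T^*(b+a^{(n)})>T$. Since $h+w\to0$ in $L^1(0,\tau;W)$, there are $t_n\in(0,\tau)$ with $\|(h+w)(t_n)\|_W\to0$. The Lipschitz property of the flow, from the time $t_n$ on, gives convergence on $[\tau,T]$.
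\end{proof}

\subsection*{Step 4: stresses of arbitrary sign}

\begin{lemma}\label{stress}
Fix a scheme and $m>0$. Let $R\in\cD$ be a symmetric matrix field with $\|R\|_{L^\infty}\le m$. Then $\PP\Div R\in\overline{\mathcal W}$, where $\mathcal W$ is the set of sums of six oblique waves of size at most $C\sqrt m$. If the third row of $R$ vanishes, the same holds with three horizontal waves. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Write $R=\sum_k\phi_k\,\theta_k\otimes\theta_k$ with $\phi_k\in\cD$ and $\|\phi_k\|_{L^\infty}<m':=Cm$. Let $d_k=\PP(\theta_k\partial_{\theta_k}\phi_k)$, so that $\PP\Div R=\sum_kd_k$. Let $\mathcal W_k$ be the set of waves of size at most $3\sqrt{m'}$ built on the $k$-th pair. We claim that
\begin{equation}\label{one}
b+d_k\in\overline{b+\mathcal W_k}\qquad\text{for every }b\in W_0.
\end{equation}
By \eqref{idem}, this allows us to replace the $d_k$ by waves one after another, which proves the lemma.

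Drop the index $k$. On $\T^3$ let $\beta_L=1$. On $\R^3$ let $\beta_L(x)=\chi_1(L^{-4}x'+L^{-1}x'')$, where $x'=(x\cdot\theta)\theta$ and $x''=x-x'$. In both cases $\|\partial_\theta\beta_L^2\|_{H^2}\le CL^{-1}$, and $\beta_L^2\phi\to\phi$ in $H^3$ as $L\to\infty$. Hence $A_L:=2\beta_L\sqrt{m'-\phi}$ satisfies
\[
-\tfrac14\PP\Div(A_L^2\,\theta\otimes\theta)=\PP\big(\theta\,\partial_\theta(\beta_L^2\phi-m'\beta_L^2)\big)\to d\quad\text{in }W,
\]
and $\|A_L\|_{L^\infty}\le\sqrt{8m'}$. Smooth Fourier truncations of $A_L$ belong to $\cD$ and converge to $A_L$ in $H^3$. Thus $d$ is a limit in $W$ of fields $-\frac14\PP\Div(A^2\theta\otimes\theta)$ with $A\in\cD$ and $\|A\|_{L^\infty}<3\sqrt{m'}$. Now \eqref{one} follows from Lemmas \ref{second} and \ref{stab} and from \eqref{idem}.
\end{proof}

\subsection*{Step 5: the cascade}
Let $\mathcal C(m)$ be the set of $b\in\cD_0$ with Fourier support in $\Gamma$ and $\|b\|_{\Bes1}\le m$. Any $b\in\cD_0$ equals $\Div R$ with $R=\Delta^{-1}(\nabla b+(\nabla b)^{\rm T})$. This multiplier is smooth and homogeneous of degree $-1$, so $\|R\|_{L^\infty}\le C\|b\|_{\Bes1}$. By Lemma \ref{stress} with the simple scheme and by \eqref{blocks}, there is an absolute $C_0$ such that
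\[
b\in\cD_0,\quad\|b\|_{\Bes1}\le m\qquad\Longrightarrow\qquad b\in\overline{\mathcal C(C_0\sqrt m)}.
\]
The iterates of $m\mapsto C_0\sqrt m$ converge to $C_0^2$. Using \eqref{idem} finitely many times, and then the density of $\cD_0$, we obtain
\begin{equation}\label{cascade}
W_0=\overline{\mathcal C(2C_0^2)}.
\end{equation}

Next let $b\in\mathcal C(m)$. Define a horizontal vector field and a $2\times2$ matrix field by
\[
F:=b^{\rm h}-\nabla_{\rm h}\partial_3^{-1}b^3,\qquad R:=\Delta_{\rm h}^{-1}\big(\nabla_{\rm h}F+(\nabla_{\rm h}F)^{\rm T}-(\Div_{\rm h}F)\,{\rm Id}\big),
\]
and complete $R$ by a zero row and column. Then $\Div R=(F,0)=b-\nabla\partial_3^{-1}b^3$, so that $b=\PP\Div R$. The symbol of $b\mapsto R$ is homogeneous of degree $-1$ and smooth in a conic neighborhood of $\Gamma$. Hence $R\in\cD$ and $\|R\|_{L^\infty}\le Cm$. Lemma \ref{stress} gives, for any scheme,
\begin{equation}\label{horizontal}
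\mathcal C(m)\subset\overline{\{\text{sums of three horizontal waves of size at most }C\sqrt m\}}.
\end{equation}

Take $m=2C_0^2$. With the simple scheme, these sums $a$ satisfy $\|a\|_{\Bes1}\le C$. For a divergent envelope we use instead
\[
c_j^n=\varepsilon_j\Big(\sum_{i=n}^{n'}\varepsilon_i^2\Big)^{-1/2}\quad(n\le j\le n'),
\]
where $n'$ is so large that the sum exceeds $\Lambda^2$. By \eqref{blocks}, $\|a\|_{\Bes2}\le C$ and $[a]_j\le C\varepsilon_j/\Lambda$. We fix $\Lambda$ so that $[a]_j\le\varepsilon_j/2$.

\subsection*{Step 6: admissible data}
Let $a=(\partial_2\psi,-\partial_1\psi,0)$ be a sum of horizontal waves. We construct admissible $a_N$ such that
\begin{equation}\label{adm}
a_N\rightsquigarrow a,\qquad\sup_j2^{|j|/2}[a_N-a]_j\to0\qquad(N\to\infty).
\end{equation}
Since $\varepsilon_j\ge2^{-|j|/2}\varepsilon_0$, the proposition then follows from \eqref{idem}, \eqref{cascade} and \eqref{horizontal}.

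On $\R^3$, replace $\psi$ by $\chi_1(x/N)\psi$. Then $a_N\to a$ in $H^2$, and $[f]_j\le C2^{-|j|/2}\|f\|_{H^2}$ by Bernstein's inequality.

On $\T^3$, $a$ is a horizontal trigonometric polynomial with $\hat a(\zeta)\perp\zeta_{\rm h}$. Grouping the modes by the direction of $\zeta_{\rm h}$, we write $a=\sum_mf_m\theta_m$ with $f_m\in\cD$, $\theta_m$ horizontal and $\theta_m\cdot\nabla f_m=0$. Choose $\vartheta_m\in C^\infty(\T)$ with mean one and disjoint supports, and set
\[
a_N:=\sum_m\vartheta_m(Nx_3)f_m\theta_m .
\]
This has the form \eqref{stack}. The difference $a_N-a$ is bounded in $W$ and, for large $N$, has Fourier support in $\{|\zeta|\ge N/2\}$. So $a_N$ is mean-free and $[a_N-a]_j\le CN^{-1/2}2^{-|j|/2}$. Moreover $\|e^{t\Delta}(a_N-a)\|_W\le Ce^{-N^2t/4}$, which with \eqref{bilW} gives \eqref{hyp} for $d=0$. Lemma \ref{stab} yields \eqref{adm}. \qed

\subsection{Proof of Theorem \ref{ThA}}
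The approximation in (i) is Proposition \ref{dense}. If $v$ is global, the energy inequality gives $v\in L^4(0,\infty;\dot H^{1/2})$. Enlarge $T$ so that $\|v(T)\|_{\dot H^{1/2}}$ is below half the threshold of Fujita and Kato \cite{FK}. For $k\ge1$ and small $\delta$, $u(T)$ is below that threshold, so $u$ is global.

For (ii), we have $\|e^{s\Delta}\uin\|_{L^\infty}\le m(s):=C\sum_j\varepsilon_j2^je^{-c4^js}$. The sum over $j<0$ is bounded, because $\varepsilon_j\le2^{|j|/2}\varepsilon_0$. The sum over $j\ge0$ is in $L^2$ by \eqref{schur}. Since $e^{t\Delta}\uin^3=0$, Lemma \ref{LKT} gives the claim with $\omega(t)=C\int_0^tm(s)^2\,ds$. \qed

\subsection{Proof of Theorem \ref{ThB}}
Let first $q>2$. Apply Theorem \ref{ThA}(i) on $[\delta/2,1/\delta]$, with $\varepsilon_j=\eta(1+|j|)^{-1/2}$, to the Beltrami solution
\[
v=\Lambda e^{-t}(\sin x_3+\cos x_2,\ \sin x_1+\cos x_3,\ \sin x_2+\cos x_1).
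\]
Its components are linearly independent, so $\|v(t)\cdot\mathbf e\|_{\Bes\infty}\ge c\Lambda e^{-t}$ for all unit $\mathbf e$. It suffices to take $\eta$ small and $\Lambda$ large.

By \eqref{schur} and Lemma \ref{LKT}, a datum that is small in $\Bes2$ gives a global solution that stays small in $\Bes\infty$. This proves the last assertion of the theorem.

Let finally $r<\infty$. The sums $s_K(y)=\sum_{k=1}^Kk^{-1}\sin ky$ are bounded uniformly in $K$ and $y$. Put
\[
b=\eta\big(s_K'(x_2),s_K'(x_3),s_K'(x_1)\big)=\Div R,\qquad R=2\eta\sum_{i\in\Z/3\Z}s_K(x_{i+1})\,\mathbf e_i\odot\mathbf e_{i+1}.
\]
Lemma \ref{stress} gives $b\in\overline{\mathcal C(C\eta^{1/2})}$. By \eqref{horizontal} and \eqref{adm}, there are admissible $a_n\rightsquigarrow b$ with $\|a_n\|_{\Bes1}\le C\eta^{1/4}$, where $C$ does not depend on $K$. Fix $\eta$ so that this norm is less than $\delta$ and the solutions are global.

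Evaluating at $y=0$ gives $[s_K']_j\ge2^{-j}\sum_{k\ge1}\varphi(2^{-j}k)\ge c$ for $j_0\le j\le\log_2K-1$, with $j_0$ absolute. Averaging $b\cdot\mathbf e$ in two variables isolates any one of its three terms and does not increase $[\,\cdot\,]_j$. Thus $\|b\cdot\mathbf e\|_{\Bes r}\ge c\eta(\log K)^{1/r}>2/\delta$ for all unit $\mathbf e$, if $K$ is large. On $\T^3$ we have $\|f\|_{\Bes r}\le C\|f\|_W$. We conclude by choosing $T$ small, so that $S(T)b$ is close to $b$, and then $n$ large. \qed

\section{Singular symmetry breaking}\label{S3}

\subsection{Proof of Theorem \ref{ThC}}

Clearly (c) implies (a). Assume (a). The local theory in $L^p$ gives
\[
c(T^*-t)^{-1/2}\le\|u(t)\|_{L^\infty}\le C(T^*-t)^{-1/2}.
\]
Choose $r_n\to0$ and $x_n$ with $r_n|u(T^*-r_n^2,x_n)|\ge c$. A subsequence of $r_nu(T^*+r_n^2t,x_n+r_nx)$ converges locally uniformly to a mild ancient solution $v$ with $v(-1,0)\ne0$. It satisfies \eqref{typeI} by Fatou's lemma. This proves (b).

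We now prove that (b) implies (c), in five steps. We put $\cH a(t):=e^{(t+1)\Delta}a$ and
\[
\cG F(t):=-\int_{-1}^te^{(t-s)\Delta}\PP\Div F(s)\,ds\qquad(-1\le t<0).
\]
We shall use repeatedly that
\begin{equation}\label{beta}
\int_{-\infty}^t(t-s)^{a-1}(-s)^{-b}\,ds=C_{a,b}(-t)^{a-b}\qquad(0<a<b).
\end{equation}

\subsection*{Step 1: an invariant set of singular solutions}
Let $\cK$ be the set of mild ancient solutions satisfying \eqref{typeI}, with $M$ fixed. It is compact and metrizable for locally uniform convergence. The rescaling
\[
\sigma v(t,x):=\tfrac12v(t/4,x/2)
\]
is a homeomorphism of $\cK$. Each $v\in\cK$ is continuous in time with values in $L^p$, by Duhamel's formula. Each $v(t)$ is Lipschitz and in $L^p$, so it tends to zero at infinity.

\begin{lemma}\label{local}
There is $0<c_0<1$ with the following property. Let $v\in\cK$, $x_0\in\R^3$, $L\ge1$, and suppose that $\eta:=\sup_{x_0+B_{2L}}|v(-1)|+M^2L^{-1/2}\le c_0$. Then
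\[
|v(t,x)|\le C\eta(-t)^{-3/8}\quad\text{on}\quad Q:=\{-1\le t<0,\ |x-x_0|\le L(-t)^{1/4}\}.
\]
\end{lemma}

\begin{proof}
Let $m(t)$ be the supremum of $(-s)^{3/8}|v(s,y)|$ over $(s,y)\in Q$ with $s\le t$. We evaluate $v=\cH v(-1)+\cG(v\otimes v)$ at $(t,x)\in Q$. The first term is at most $\eta+CM/L\le C\eta$. In the second, by \eqref{oseen} and \eqref{beta}, the points $(s,y)\in Q$ contribute at most $Cm(t)^2(-t)^{-1/4}$. The other points satisfy $|x-y|\ge L((-s)^{1/4}-(-t)^{1/4})$. By \eqref{oseen} they contribute at most
\[
CM^2L^{-1/2}\int_{-\infty}^t\frac{ds}{(-s)(t-s)^{1/4}\big((-s)^{1/4}-(-t)^{1/4}\big)^{1/2}}=CM^2L^{-1/2}(-t)^{-3/8}.
\]
So $m\le C\eta+Cm^2$. As $m$ is continuous and $m(-1)\le\eta$, the lemma follows.
\end{proof}

Applying the lemma with $|x_0|\ge\ell$ and $L=\ell/4$, we find that for each $v\in\cK$,
\begin{equation}\label{tail}
\eta_v(\ell):=\sup_{-1\le t<0,\ |x|\ge\ell}(-t)^{3/8}|v(t,x)|\to0\qquad(\ell\to\infty).
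\end{equation}
Define $L_0$ by $M^2L_0^{-1/2}=c_0/2$, and let
\[
\cK_0:=\Big\{v\in\cK:\ \sup_{B_{2L_0}}|\sigma^nv(-1)|\ge c_0/2\ \text{ for all }n\in\Z\Big\}.
\]
This set is compact and $\sigma$-invariant. To see that it is not empty, take $v\ne0$ from (b). Suppose that $\sup_{B_{2L_0}}|\sigma^{-n}v(-1)|<c_0/2$ for arbitrarily large $n$. For fixed $(t,x)$ and such large $n$, Lemma \ref{local} gives
\[
|v(t,x)|=2^{-n}|\sigma^{-n}v(4^{-n}t,2^{-n}x)|\le C2^{-n/4}(-t)^{-3/8}.
\]
This forces $v=0$, a contradiction. Hence every limit point of $\sigma^{-n}v$, as $n\to\infty$, lies in $\cK_0$. By compactness,
\begin{equation}\label{lower}
c_1:=\min_{v\in\cK_0}\|v(-1)\|_{L^p(B_{2L_0})}>0.
\end{equation}
By the Krylov-Bogolyubov theorem, $\cK_0$ carries an ergodic invariant probability measure $\mu$.

\subsection*{Step 2: the linearized cocycle}
Let $X$ be the space of divergence-free fields in $L^p(\R^3)$. Let $v\in\cK_0$, $z\in X$ and $k\in C([-1,0);L^p)$. The linear Volterra equation
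\begin{equation}\label{lin}
h=\cH z+2\cG\big(v\odot(h+k)\big)
\end{equation}
has a unique solution $h\in C([-1,0);X)$. On $I:=[-1,-\frac14]$ we have $|v|\le2M$, so that
\begin{equation}\label{onestep}
\sup_I\|h\|_{L^p}\le C_M\big(\|z\|_{L^p}+\sup_I\|k\|_{L^p}\big).
\end{equation}
Taking $k=0$, we define $\cL(v)z:=\sigma h(-1)=\frac12h(-\frac14,\cdot/2)$. Let $\cL_0$ be the same operator for $v=0$. We check the hypotheses of Theorem \ref{MET}.

The operators are uniformly bounded by \eqref{onestep}, and $\|\cL_0\|\le2^{-1+3/p}=4^{-\gamma}<1$. If $v_i\to v$ in $\cK_0$, then $(v_i-v)\odot h\to0$ in $C(I;L^p)$. Hence $\cL(v_i)z\to\cL(v)z$.

For compactness, let $z_i\rightharpoonup0$ in $X$. The solutions $h_i$ are bounded in $C(I;L^p)$, and $h_i(s)\rightharpoonup0$ for each $s$. For $t>0$ the operator $f\mapsto K_t*(v(s)\odot f)$ is compact on $L^p$, since $K_t\in L^1$ and $v(s)$ tends to zero at infinity. By dominated convergence, $\cG(v\odot h_i)(-\frac14)\to0$ in $L^p$. As $X$ is reflexive, $\cL(v)-\cL_0$ is compact.

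Theorem \ref{MET} therefore applies. Fix $\alpha>0$ with
\[
\alpha\le\tfrac1{16},\qquad2\alpha<\gamma,\qquad\lambda:=\alpha\log4<\lambda_0,
\]
and define the measurable functions
\[
G_1(v):=\sup_{n\ge0}e^{\lambda n}\big\|\cL^n(v)|_{E^{\rm s}(v)}\big\|,\qquad G_2(v):=\sup_{n\ge0}e^{-\lambda n/4}\big\|(\cL^n(v)|_{E(v)})^{-1}\big\|.
\]
If $E=\{0\}$, all terms involving $E$ are omitted. The function $G_1$ is finite almost everywhere by the uniform boundedness principle. For $G_2$, express $\cL|_E$ in measurably chosen Auerbach bases. This gives a bounded matrix cocycle with non-negative Lyapunov exponents. By Oseledets' theorem for matrices \cite{Ru79}, the exponents are also the growth rates of the singular values. So $G_2$ is finite almost everywhere.

Both functions are at least $1$, and the cocycle identity gives $G_1\le C\,G_1\circ\sigma$ and $G_2\circ\sigma\le CG_2$. Thus $\log G_i\circ\sigma-\log G_i$ is bounded on one side. By Birkhoff's theorem, $\frac1n\log G_i\circ\sigma^n$ has an almost everywhere limit in $[-\infty,\infty]$. The limit is zero, because the sequence tends to zero in measure.

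\emph{From now on we fix a typical $v\in\cK_0$}, and constants may depend on it. Write $E=E(v)$ and $\Pi_i=\Pi(\sigma^iv)$. For $n,i\ge0$ set
\[
\Phi_{n,i}:=\begin{cases}\cL^{n-i}(\sigma^iv)(1-\Pi_i),&i\le n,\\ -\big(\cL^{i-n}(\sigma^nv)|_{E(\sigma^nv)}\big)^{-1}\Pi_i,&i>n.\end{cases}
\]
Since $G_1$, $G_2$ and $\|\Pi\|$ grow subexponentially along the orbit of $v$,
\begin{equation}\label{dich}
\|\Phi_{n,i}\|\le Ce^{\lambda i/2}e^{-\lambda\max(n-i,0)}.
\end{equation}

\subsection*{Step 3: the inner problem}
For $0\le\beta<\gamma$, let $\cX_\beta$ be the space of $f\in C([-1,0);L^p)$ with finite norm
\[
\|f\|_{\cX_\beta}:=\sup_{-1\le t<0}(-t)^{\gamma-\beta}\|f(t)\|_{L^p}.
\]
The norms increase with $\beta$, and $\|v\|_{\cX_0}\le M$. On $\R^3$, $\|f\|_{\cX_\beta}$ is comparable to $\sup_{n\ge0}4^{\beta n}\sup_I\|\sigma^nf\|_{L^p}$.

\begin{lemma}\label{inner}
There is a bounded linear map $k\mapsto(z[k],h[k])$ from $\cX_{2\alpha}(\R^3)$ to $E\times\cX_\alpha(\R^3)$ such that \eqref{lin} holds.
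\end{lemma}

\begin{proof}
Let $\|k\|_{\cX_{2\alpha}}\le1$. For any $z\in X$, let $h$ solve \eqref{lin} and put $h_n=\sigma^nh(-1)$. On $I$, the triple $(\sigma^nv,\sigma^nh,\sigma^nk)$ solves \eqref{lin} with initial value $h_n$. By \eqref{onestep},
\begin{equation}\label{rec}
h_n=\cL(\sigma^{n-1}v)h_{n-1}+f_n,\qquad\|f_n\|_{L^p}\le Ce^{-2\lambda n}\qquad(n\ge1),
\end{equation}
where $f_n\in X$ is linear in $k$ and independent of $z$. By \eqref{dich}, the series $\sum_{i\ge1}\Phi_{n,i}f_i$ converges and has norm at most $Ce^{-\lambda n}$. It solves \eqref{rec}, because $\Phi_{n,i}-\cL(\sigma^{n-1}v)\Phi_{n-1,i}=\delta_{ni}\,{\rm Id}$. Its value for $n=0$ lies in $E$, and we take this value as $z[k]$. Then $\|h_n\|_{L^p}\le C4^{-\alpha n}$, and \eqref{onestep} gives $\|h\|_{\cX_\alpha}\le C$.
\end{proof}

\subsection*{Step 4: the outer problem}
For $\ell\ge1$, let $\Omega_\ell=\ell\Omega$ and $\chi=\chi_1(\cdot/\ell)$. For $f$ on $\R^3$, let $Jf$ be $\chi f$ if $\Omega=\R^3$, and the $2\pi\ell$-periodization of $\chi f$ if $\Omega=\T^3$.

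\begin{proposition}\label{codim}
There is $\rho>0$ such that, for all large $\ell$, there is a continuous map
\[
\Psi:\{g_0\in L^p(\Omega_\ell):\|g_0\|_{L^p}\le\rho\}\to\{z\in E:\|z\|_{L^p}\le1\}
\]
with the following property. For $a=J(v(-1)+\Psi(g_0))+g_0$, the equation
\begin{equation}\label{mild}
u=\cH a+\cG(u\otimes u)
\end{equation}
has a solution $u\in\cX_0(\Omega_\ell)$ with $\limsup_{t\to0}\|u(t)\|_{L^p}=\infty$.
\end{proposition}

\begin{proof}
For $g\in\cX_{2\alpha}(\Omega_\ell)$, let $\tilde g=1_{B_{2\ell}}\,g$, a function on $\R^3$. Put
\[
z=z[\tilde g],\qquad h=h[\tilde g],\qquad w=Jh+g,\qquad u=Jv+w,
\]
and $F=v\odot(v+2h+2\tilde g)$. By \eqref{lin} and a direct expansion,
\begin{align*}
v+h&=\cH(v(-1)+z)+\cG F,\\
u\otimes u&=JF-J\big((1-\chi)v\odot(v+2h)\big)+w\otimes w .
\end{align*}
So $u$ solves \eqref{mild} with $a=J(v(-1)+z)+g_0$ if and only if
\begin{equation}\label{outer}
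\begin{aligned}
g={}&\cH g_0+[\cH,J](v(-1)+z)+[\cG,J]F\\
&-\cG J\big((1-\chi)v\odot(v+2h)\big)+\cG(w\otimes w).
\end{aligned}
\end{equation}
We estimate each term in $\cX_{2\alpha}$, with constants independent of $\ell$. First, $\|\cH g_0\|_{\cX_{2\alpha}}\le\|g_0\|_{L^p}$.

For any kernel $K$ we have
\begin{equation}\label{comm}
\|K*Jf-J(K*f)\|_{L^p(\Omega_\ell)}\le C\ell^{-4\alpha}\big\||x|^{4\alpha}K\big\|_{L^1(\R^3)}\|f\|_{L^p(\R^3)}.
\end{equation}
On $\R^3$ this follows from $|\chi(x)-\chi(y)|\le C(|x-y|/\ell)^{4\alpha}$ and Young's inequality. On the torus we work in the cell $[-\pi\ell,\pi\ell]^3$. The other translates of $\operatorname{supp}\chi$ are at distance more than $\ell$ from it. They add at most $(1_{|x|\ge\ell}|K|)*|Jf|$, which obeys the same bound.

By \eqref{oseen}, $\||x|^{4\alpha}K_t\|_{L^1}\le Ct^{2\alpha-1/2}$. Using \eqref{typeI}, \eqref{comm} and \eqref{beta} with exponents $(\frac12+2\alpha,\frac12+\gamma)$, we get
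\[
\|[\cH,J]f_0\|_{\cX_{2\alpha}}\le C\ell^{-4\alpha}\|f_0\|_{L^p},\qquad\|[\cG,J](v\odot f)\|_{\cX_{2\alpha}}\le C\ell^{-4\alpha}\|f\|_{\cX_0}.
\]
Since $\alpha\le\frac1{16}$, \eqref{tail} gives $|(1-\chi)v(s)|\le\eta_v(\ell)(-s)^{2\alpha-1/2}$. By \eqref{beta} with exponents $(\frac12,\frac12+\gamma-2\alpha)$,
\[
\big\|\cG J\big((1-\chi)v\odot f\big)\big\|_{\cX_{2\alpha}}\le C\eta_v(\ell)\|f\|_{\cX_0}.
\]
For $t\le1$, the periodization of $K_t$ still satisfies the first bound in \eqref{oseen} on the cell. So convolution with $K_t$ maps $L^{p/2}(\Omega_\ell)$ to $L^p(\Omega_\ell)$ with norm at most $Ct^{\gamma-1}$. By \eqref{beta} with exponents $(\gamma,2\gamma-2\alpha)$,
\[
\|\cG(w\otimes w')\|_{\cX_{2\alpha}}\le C\|w\|_{\cX_\alpha}\|w'\|_{\cX_\alpha}.
\]

By Lemma \ref{inner}, $z$, $h$ and $w$ are linear in $g$, with
\[
\|z\|_{L^p}+\|h\|_{\cX_\alpha}+\|w\|_{\cX_\alpha}\le C\|g\|_{\cX_{2\alpha}}.
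\]
Thus \eqref{outer} reads $g=\cH g_0+r_\ell+T_\ell g+N_\ell(g,g)$ in $\cX_{2\alpha}$. Here $T_\ell$ is linear, $N_\ell$ is bilinear with $\|N_\ell\|\le C$, and $\|r_\ell\|+\|T_\ell\|\to0$ as $\ell\to\infty$. Take $\rho$ small and then $\ell$ large. The right side is then a uniform contraction of the closed ball of radius $2\rho$, and its fixed point $g$ depends continuously on $g_0$. We set $\Psi(g_0)=z[\tilde g]$, which has norm at most $C\rho\le1$.

Finally $u=Jv+w\in\cX_0$, and for large $n$, by \eqref{lower},
\[
\|u(-4^{-n})\|_{L^p}\ge c_14^{\gamma n}-C4^{(\gamma-\alpha)n}\to\infty.\qedhere
\]
\end{proof}

\subsection*{Step 5: choice of the initial data}
Let $Z$ be the closed unit ball of $E$. Smooth, compactly supported, divergence-free fields are dense in $X$. Approximating $v(-1)$ and a basis of $E$, we find such fields $\beta_z$, affine in $z$, with
\[
\sup_{z\in Z}\|\beta_z-v(-1)-z\|_{L^p}\le\rho/2.
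\]
Fix $\ell$ so large that Proposition \ref{codim} applies, all the $\beta_z$ are supported in $B_\ell$, and $\ell^{-2}<\delta/2$. The fields $b_z(x):=\ell\,(J\beta_z)(\ell x)$ are divergence-free and mean-free on $\Omega$. They define an element $b$ of $W_0$ with parameter space $Z$.

Choose $0<\tau<\min(\delta/2,T^*(b))$ such that $S(\tau)b$ is close to $b$ in $W$. Proposition \ref{dense} gives a continuous family of admissible data $a_z$, satisfying \eqref{size}, with $S(\tau)a$ close to $S(\tau)b$ in $W$. Since $W\subset L^p$, we can arrange that
\[
g_0(z):=\ell^{-1}(S(\tau)a_z)(\cdot/\ell)-J(v(-1)+z)
\]
satisfies $\|g_0(z)\|_{L^p(\Omega_\ell)}\le\rho$ for all $z\in Z$. The map $z\mapsto\Psi(g_0(z))$ is continuous from $Z$ to $Z$. By Brouwer's theorem it has a fixed point $z_*$.

The solution $u$ of Proposition \ref{codim} with $g_0=g_0(z_*)$ then starts from $\ell^{-1}(S(\tau)a_{z_*})(\cdot/\ell)$. By uniqueness and continuation in $L^p$,
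\[
S(t)a_{z_*}(x)=\ell\,u\big(\ell^2(t-\tau)-1,\ell x\big)\qquad(\tau\le t<\tau+\ell^{-2}).
\]
This solution blows up at Leray's rate in $L^p$ at the time $\tau+\ell^{-2}<\delta$. This proves (c). \qed

\subsection{Proof of Corollary \ref{CorD}}
The solution \eqref{profile} is mild. Indeed, the difference between $v$ and the right side of Duhamel's formula is bounded and divergence-free, and its curl solves the heat equation with zero data. So the difference is harmonic in $x$. It tends to zero at infinity, hence it vanishes.

It remains to prove the $L^p$ bound in \eqref{typeI}. Let $m(R)=\sup\{|V(s,y)|:s\in\R,\ |y|\ge R\}$. Let $R\ge4$ and $|x|\ge R^2$. Sending the initial time to $-\infty$ in Duhamel's formula gives
\[
|v(-1,x)|\le\int_{-\infty}^{-1}\int_{\R^3}|K_{-1-s}(x-y)|\,|v(s,y)|^2\,dy\,ds.
\]
We use \eqref{oseen}, with constants depending on $m(0)$. Where $-s\le R^2/4$ and $|x-y|\le R^2/2$, we have $|y|\ge R\sqrt{-s}$, and the contribution is at most $Cm(R)^2$. The region $-s>R^2/4$ contributes at most $C/R$. The rest contributes at most $CR^{-2}\log R$. The same applies to all rescalings of $v$, so
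\[
m(R^2)\le Cm(R)^2+C/R.
\]
For a large constant $C'$, the function $\nu(R)=C'(m(R)+R^{-1/2})$ therefore satisfies $\nu(R^2)\le\nu(R)^2$. Choose $R_0\ge4$ with $\nu(R_0)\le\frac12$. Then $\nu(R_0^{2^n})\le2^{-2^n}$, and by monotonicity $m(R)\le C(1+R)^{-\beta}$ for some $\beta>0$. Hence \eqref{typeI} holds for $p>\max(3,3/\beta)$. Apply Theorem \ref{ThC} with $\varepsilon_j=\eta(1+|j|)^{-1/2}$. \qed

\section{Vanishing pressure and small forces}\label{S4}

On the torus, the symmetry breaking of Theorems \ref{ThA}--\ref{ThC} is not seen by any Taylor coefficient at the initial time.

\begin{proposition}
For an admissible datum on $\T^3$, all time derivatives of $u^3$ and of $\nabla P$ vanish at $t=0$.
\end{proposition}

\begin{proof}
The smooth fields \eqref{stack} with given $\theta_m$ and $I_m$ form a vector space stable under $\Delta$. Any two of its elements satisfy $a\cdot\nabla a'=0$. Differentiating \eqref{NS} in time, we obtain by induction on $n$ that $\partial_t^nu=\Delta^n\uin$ and $\partial_t^n(u\cdot\nabla u)=0$ at $t=0$. Both claims follow.
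\end{proof}

The last result uses the forced blow-up theorem of OpenAI \cite{OAI}, in the form proved by Lei and Ren \cite[Corollary 1.3]{LR}. It provides a force $F\in C_c^\infty((0,\infty)\times\R^3)$ and a smooth solution $U$ of the forced equations on $[0,1)\times\R^3$, supported in a fixed compact set, with $\|U(t)\|_{L^\infty}\to\infty$ as $t\to1$.

\begin{proposition}
Let $k\ge2$, $\delta>0$, and fix a divergent envelope. There are an admissible datum on $\R^3$ satisfying \eqref{size} and a smooth force $f$ with $\|f\|_{L^1(0,\infty;H^k)}<\delta$, for which the solution of the forced equations blows up in finite time.
\end{proposition}

\begin{proof}
Move the origin of time close to the singular time of $U$, and cut off $F$ shortly after the singular time. In this way $\|F\|_{L^1(0,\infty;H^k)}<\delta/2$. Let $0<\eta<1$. On a short interval $[0,s]$, the unforced solution with datum $U(0)$ stays within $\eta$ of $U$ in $H^{k+1}$. Theorem \ref{ThA} gives an unforced solution $u$, with a datum of the required kind, such that $\|u-U\|_{H^{k+1}}\le2\eta$ on $[s/2,s]$. Let $\vartheta(t)$ be smooth and non-increasing, equal to $1$ for $t\le s/2$ and to $0$ for $t\ge3s/4$. Then $\vartheta u+(1-\vartheta)U$ solves the equations with the force
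\[
f=(1-\vartheta)F+\vartheta'(u-U)-\vartheta(1-\vartheta)(u-U)\cdot\nabla(u-U).
\]
It blows up with $U$, and $\|f\|_{L^1(0,\infty;H^k)}\le\delta/2+C_k\eta<\delta$ for small $\eta$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} A.~Agrachev and A.~Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005).

\bibitem{AlB} D.~Albritton and T.~Barker, On local Type I singularities of the Navier-Stokes equations and Liouville theorems, \emph{J. Math. Fluid Mech.} 21 (2019).

\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo, Gluing non-unique Navier-Stokes solutions, \emph{Ann. PDE} 9 (2023).

\bibitem{AB} L.~Alp\"oge and T.~Buckmaster, announcement of unforced Type I blow-up for the Navier-Stokes equations (2026), as reported in \cite{LR}.

\bibitem{BH} T.~Barker and R.~Hu, Norm inflation and swirl dynamics for axisymmetric incompressible fluids, arXiv:2610.33973.

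\bibitem{BPT} T.~Barker, C.~Prange and J.~Tan, On symmetry breaking for the Navier-Stokes equations, arXiv:2302.02836.

\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008).

\bibitem{CZZ} J.-Y.~Chemin, P.~Zhang and Z.~Zhang, On the critical one component regularity for 3-D Navier-Stokes system: general case, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 871--905.

\bibitem{CLY} Z.~Chen, S.~Liu and Z.~Yin, Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:2611.25612.

\bibitem{CDP} A.~Cheskidov, M.~Dai and S.~Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations, arXiv:2511.09556.

\bibitem{CP} M.~P.~Coiculescu and S.~Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.

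\bibitem{CRS} C.~Collot, P.~Rapha\"el and J.~Szeftel, On the stability of type I blow up for the energy super critical heat equation, \emph{Mem. Amer. Math. Soc.} 260 (2019).

\bibitem{DLS} C.~De~Lellis and L.~Sz\'ekelyhidi, Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013).

\bibitem{FK} H.~Fujita and T.~Kato, On the Navier-Stokes initial value problem I, \emph{Arch. Ration. Mech. Anal.} 16 (1964).

\bibitem{GTQ} C.~Gonz\'alez-Tokman and A.~Quas, A semi-invertible operator Oseledets theorem, \emph{Ergodic Theory Dynam. Systems} 34 (2014); numbering as in arXiv:1105.5609.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin and V.~\v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, \emph{Acta Math.} 203 (2009).

\bibitem{KT} H.~Koch and D.~Tataru, Well-posedness for the Navier-Stokes equations, \emph{Adv. Math.} 157 (2001).

\bibitem{LR} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

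\bibitem{LemR} P.~G.~Lemari\'e-Rieusset, \emph{The Navier-Stokes problem in the 21st century}, CRC Press, 2016.

\bibitem{NP} J.~Neustupa and P.~Penel, Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component, in \emph{Applied Nonlinear Analysis}, Kluwer/Plenum, 1999.

\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{Pa} S.~Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.

\bibitem{Ru79} D.~Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979).

\bibitem{Ru82} D.~Ruelle, Characteristic exponents and invariant manifolds in Hilbert space, \emph{Ann. of Math.} 115 (1982).

\bibitem{Wa} B.~Wang, Ill-posedness for the Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, \emph{Adv. Math.} 268 (2015).

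\bibitem{Yo} T.~Yoneda, Ill-posedness of the 3D-Navier-Stokes equations in a generalized Besov space near $BMO^{-1}$, \emph{J. Funct. Anal.} 258 (2010).

\end{thebibliography}

\end{document}
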